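\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}

\title[Convergent Carleman series]{On the infinite-dimensional moment problem with convergent Carleman series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive functionals on a commutative unital real algebra with an arbitrary set $S$ of generators, allowing Carleman's condition to fail for every generator. Let $\gamma(t)$ be the normalized sum of the Carleman series of $t\in S$. We prove that the moments of degree at most $k$ agree with those of a probability measure up to an error $C_k\big(\sum_{t\in S}\gamma(t)^{-1}\big)^4$, where $C_k$ depends on $k$ alone. If all series diverge, this gives Schm\"udgen's integral representation under Carleman conditions. Both the fourth power and the summation over the generators are optimal.
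\end{abstract}

\maketitle

\textbf{AMS Subject Classification (2020)}. 44A60 (Primary), 28C20, 26E10, 90C23 (Secondary).\\

\textbf{Key words:} moment problem, Carleman condition, cylinder measure, positive functional, stochastic localization

\section{Introduction}

By a theorem of Nussbaum \cite{Nu}, a linear functional on $\R[x_1,\dots,x_d]$ which is nonnegative on squares comes from a measure if the Carleman series of all variables diverge. Schm\"udgen \cite{Sch} proved a version for an arbitrary commutative unital real algebra $A$. His main theorem represents a functional $L$ by a cylinder measure if either (i) $L$ is nonnegative on all elements that are nonnegative on the characters, or (ii) $L$ is nonnegative on squares and satisfies Carleman's condition on a linearly independent set $S$ of generators. Condition (i) is hard to check, and (ii) gives no information about convergent series, however large their sums are. Our subject is the following question:

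{\it How far from an integral can a positive functional be if its Carleman series converge?}

\noindent
Fix a degree $k$, scale the generators so that $L(t^{4k})\leq 1=L(1)$, and put
\begin{align}\label{defeta}
\gamma(t):=\sum_{n=1}^\infty \min\big\{1,L(t^{2n})^{-\frac1{2n}}\big\},\qquad \eta(L):=\sum_{t\in S}\frac{1}{\gamma(t)}.
\end{align}
Carleman's condition for $t$ means that $\gamma(t)=\infty$, so (ii) is the case $\eta(L)=0$. Our main result (Theorem \ref{main}) provides, for every positive $L$, a measure which reproduces $L$ on all monomials of degree at most $k$ up to an error
$$C_k\,\eta(L)^4.$$
The constant does not depend on the algebra, on the number of generators, or on the growth of their moments, which may differ from one generator to the next. The estimate is sharp (Theorem \ref{sharp}): for $d$ generators with $\gamma(t)\geq N$, the worst error has order $(d/N)^4$ in the whole range $N\geq d\geq d_0$.

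Section \ref{prelim} fixes the setting and contains two basic estimates. In Section \ref{band} we replace $L$ by a signed density which is positive on functions of bounded spectrum. Section \ref{third} shows that the first three moments of such a density are those of a measure with controlled fourth moments. The main theorem is proved in Section \ref{repr}, and Section \ref{opt} gives the examples that establish its optimality.

Exact representations under Carleman conditions for infinitely many generators were also obtained by Ghasemi, Kuhlmann and Marshall \cite{GKM} and by Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM1}, \cite{IKKM2}. Carleman's condition can be replaced by density conditions of $L^4$ type \cite{Sch91}, \cite{Ma}, \cite{GKM}. These results are qualitative. In finitely many variables, Lasserre and Netzer \cite{LN} approximate nonnegative polynomials by sums of squares using perturbations of high degree, and Klep, Magron and Sch\"otz \cite{KMS} give degree bounds for perturbations of this kind. In dual form, such results concern particular growth classes of moments.

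The closest quantitative work known to us is that of Zhao and Gan \cite[Section 10.4]{ZG}, who obtain the sharp order $N^{-4}$ for sums of squares of degree $N$ on a torus of fixed dimension. The scheme of localizing with a kernel and completing moments through degree three appears there, with a completion constant bounded by $6000d^6$ in dimension $d$. To treat infinitely many generators we need a completion with an absolute constant (Proposition \ref{completion}) and a way to use arbitrary Carleman sums without any logarithmic loss in the dimension (Proposition \ref{transfer}). Their proofs use Bang's method for quasi-analytic classes \cite{Ba}, Smolyak's sparse tensor products \cite{Sm}, conditioning of positive functionals as in \cite{BRS}, and Eldan's stochastic localization \cite{El}, in which resolvents of the covariance were used by Lee and Vempala \cite{LV}. The lower bound starts from a theorem of Grigoriev \cite{Gr} and Schoenebeck \cite{Sc}.

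\section{Positive functionals and Carleman sums}\label{prelim}

We keep the setting of \cite{Sch}. Thus $A$ is a commutative unital real algebra generated by $1$ and a linear subspace $T$, and $S$ is a basis of $T$. The algebraic dual $T^*\cong\R^S$ carries the product $\sigma$-algebra. A linear functional $L$ on $A$ is \emph{positive} if $L(a^2)\geq0$ for all $a\in A$, and it is a \emph{state} if in addition $L(1)=1$. In (\ref{defeta}) we use $0^{-1/2n}=\infty$ and $1/\infty=0$.

Let $L$ be a state on $\R[x_1,\dots,x_d]$, extended to complex polynomials. We set
$$\|f\|_1:=|L(f)|,\qquad \|f\|_p:=L\big((f\bar f)^{p/2}\big)^{1/p}\quad\text{for } p=2,4,8,\dots.$$
By Hamburger's theorem, $L$ is given by a probability measure on the polynomials in any single real element. For such polynomials and $p\geq2$, $\|\cdot\|_p$ is an ordinary $L^p$-norm, and all the usual integral inequalities are available.

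\begin{lem}\label{holder}
Each $\|\cdot\|_p$ is a seminorm. If $p,r_1,\dots,r_n\in\{1,2,4,\dots\}$ and $\sum_i 1/r_i\leq 1/p$, then $\|f_1\cdots f_n\|_p\leq\prod_i\|f_i\|_{r_i}$.
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives $\|fg\|_p\leq\|f\|_{2p}\|g\|_{2p}$. Add factors $1$ until $\sum 1/r_i=1/p$. As long as there is more than one factor, the largest exponent occurs at least twice, and we merge two such factors. This proves the product inequality. The triangle inequality is clear for $p=1,2$, and it passes from $p\geq2$ to $2p$ because
$\|f+g\|_{2p}^2=\|(f+g)^2\|_p\leq(\|f\|_{2p}+\|g\|_{2p})^2$.
\end{proof}

The next lemma is a quantitative Denjoy--Carleman theorem. The Taylor argument in its proof is due to Bang \cite{Ba}.

\begin{lem}\label{bang}
Let $\mu$ be a probability measure on $\R$ with finite moments, and let $\gamma$ be the sum (\ref{defeta}) for the variable $x$. Suppose that $r\geq2$ is even, $s\geq1$ and $\gamma\geq7rs$. Then for each $\xi\in[-s,s]$ there is $a\in\C[x]$ with $\|a-e^{\ii\xi x}\|_{L^r(\mu)}\leq e^{-s}$.
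\end{lem}
\begin{proof}
The sequence $M_n:=\max\{1,\|x^n\|_{L^r}\}$ is logarithmically convex, so $b_n:=M_{n-1}/M_n\leq1$ is nonincreasing. The terms of the series for $\gamma$ are nonincreasing and at most $1$, and the term with index $nr/2$ is $M_n^{-1/n}$. Together with Carleman's inequality this yields
\begin{align}\label{sumb}
e\sum_n b_n\geq\sum_nM_n^{-1/n}\geq 2\gamma/r-1\geq13s.
\end{align}
Let $\varphi$ be a unit vector of the dual of $L^r(\mu)$ which annihilates $\C[x]$, and put $g(\xi):=\int e^{\ii\xi x}\varphi\,d\mu$. Then $|g^{(i)}|\leq M_i$ and $g^{(i)}(0)=0$ for all $i\geq0$.

Say that $\xi$ has \emph{order $n$} if $|g^{(i)}(\xi)|\leq e^{i-n}M_i$ for all $i\geq0$. The inequality is automatic for $i\geq n$. If $\xi$ has order $n$ and $|h|\leq b_n/e$, then for $i<n$ Taylor's formula, with $g^{(n)}$ in the remainder, gives
$$|g^{(i)}(\xi+h)|\leq\sum_{j=0}^{n-i}e^{i+j-n}M_ib_n^{-j}\frac{|h|^j}{j!}\leq e^{i-n+1}M_i.$$
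So $\xi+h$ has order $n-1$. Since $0$ has every order, $|g(\xi)|\leq e^{-m}$ whenever $e|\xi|<\sum_{n>m}b_n$. For $m=\lfloor s\rfloor+1\leq 2s$, the last sum is at least $(13/e-2)s>es$ by (\ref{sumb}). The Hahn--Banach theorem now shows that the distance from $e^{\ii\xi x}$ to $\C[x]$ is at most $e^{-m}<e^{-s}$.
\end{proof}

\section{Positivity on functions of bounded spectrum}\label{band}

By the spectrum of a function we mean the support of its Fourier transform, normalized so that $e^{\ii\xi x}$ has spectrum $\{\xi\}$.

\begin{dfn}
Let $\tau\geq0$. A \emph{$\tau$-density} is a real Schwartz function $u$ on $\R^d$ with $\int u\,dx=1$ such that the matrix
$$\int M_1(x_1)\otimes\dots\otimes M_d(x_d)\,u(x)\,dx$$
is positive semidefinite whenever the $M_j$ are pointwise positive semidefinite matrix functions on $\R$ whose entries are polynomially bounded and have spectrum in $[-\tau,\tau]$. We write $\ell_u(f):=\int fu\,dx$.
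\end{dfn}

The function $u$ may change sign. Taking $M_j=(x_j^{a+b})_{a,b}$ we see that $\ell_u$ is a state on $\R[x_1,\dots,x_d]$.

We fix an even Schwartz probability density $\kappa$ on $\R$ with spectrum in $[-1,1]$ and put $K(x):=\prod_j\kappa(x_j)$. Let $u$ be a $\tau$-density with $\tau\geq1$. Then $K*u$ is a real analytic probability density, so it is positive almost everywhere. A random vector $Y$ with this density is called an \emph{observation} of $u$. The function
$$u_Y(x):=K(Y-x)u(x)/(K*u)(Y)$$
is a $(\tau-1)$-density, and we write $\ell_Y$ for its functional. For every polynomial $F$ in $2d$ variables, Fubini's theorem gives
\begin{align}\label{obs}
\E\,\ell_Y(F(x,Y))=\iint F(x,x+n)\,u(x)K(n)\,dx\,dn.
\end{align}

\begin{prop}\label{transfer}
For each integer $k\geq2$ there are $\eta_0,C>0$ with the following property. Let $L$ be a state on $\R[x_1,\dots,x_d]$ such that $L(x_j^{4k})\leq1$ for all $j$ and $\sum_j\gamma(x_j)^{-1}\leq\eta$, where $0<\eta\leq\eta_0$. Put $\tau:=(900k\eta)^{-1}$. Then there is a $(\tau-1)$-density $u$ such that
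$$|\ell_u(x^\alpha)-L(x^\alpha)|\leq C\eta^4\quad\text{for } |\alpha|\leq k.$$
Moreover, $|\ell_u(x_j^n)|\leq C_n\tau^{4n+4}$ for all $j$ and $n$, where $C_n$ depends only on $n$.
\end{prop}
\begin{proof}
Constants $C$ depend only on $k$, and $\eta_0$ is chosen so that $\tau$ is large enough in terms of $k$. Put
$$\eps:=e^{-\tau},\qquad R:=\tau^4,\qquad \Xi:=[0,\tau]\cap R^{-1}\Z.$$
The numbers $\gamma_j:=\min\{\gamma(x_j),d/\eta\}$ satisfy $\sum_j1/\gamma_j\leq2\eta$, and we may assume that they are nondecreasing. Divide $\{1,\dots,d\}$ into the blocks $J=\{j:D\leq j<2D\}$, where $D=1,2,4,\dots$. For each block let $p=p_J$ be the power of $2$ with $\gamma_D/2<56pD\tau\leq\gamma_D$. By monotonicity $\sum_DD/\gamma_D\leq4\eta$, so
\begin{align}\label{budget}
\sum_J1/p_J\leq448\tau\eta\leq1/(2k).
\end{align}

\emph{Step 1: approximate exponentials for one block.}
For $0\leq l\leq D$ let $r_l$ be the power of $2$ with $4pD\leq(l+1)r_l<8pD$. Apply Lemma \ref{bang} with $s=(l+1)\tau$ to a fixed representing measure for the variable $x_j$, $j\in J$. For $\xi\in\Xi-\Xi$ we obtain $a^\xi_{j,l}\in\C[x_j]$ with
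$$\|a^\xi_{j,l}-e^{\ii\xi x_j}\|_{r_l}\leq\eps^{l+1}.$$
We choose them so that $a^0_{j,l}=1$ and $a^{-\xi}_{j,l}=\overline{a^\xi_{j,l}}$. For any array $a=(a_{j,l})$ put $\Delta a_{j,l}:=a_{j,l}-a_{j,l-1}$, where $a_{j,-1}:=0$, and form the Smolyak sum
$$\cS(a):=\sum_{l\in\N_0^J,\ |l|\leq D}\ \prod_{j\in J}\Delta a_{j,l_j}.$$
It has at most $4^D$ terms, and each of them satisfies $\sum_j1/r_{l_j}\leq1/(2p)$. For $\xi\in(\Xi-\Xi)^J$ let $a^\xi:=(a^{\xi_j}_{j,l})$ and $P_\xi:=\cS(a^\xi)$. Note that $\|\Delta a^{\xi_j}_{j,l}\|_{r_l}\leq2\eps^l$. We claim that
\begin{align}\label{mult}
\|P_{\xi-\xi'}-P_\xi\overline{P_{\xi'}}\|_p\leq\delta:=(64\eps)^D\quad\text{for }\xi,\xi'\in\Xi^J.
\end{align}

Write $a:=a^\xi$, $b:=a^{-\xi'}$, $c:=a^{\xi-\xi'}$, and let $ab$ be the entrywise product. Since $\Delta(ab)_{j,m}=\sum_{\max(l,l')=m}\Delta a_{j,l}\Delta b_{j,l'}$, the difference $\cS(a)\cS(b)-\cS(ab)$ consists of the terms with $|l|,|l'|\leq D<\sum_j\max(l_j,l_j')$. For these, $|l|+|l'|\geq D+1$. By Lemma \ref{holder},
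$$\|\cS(a)\cS(b)-\cS(ab)\|_p\leq16^D4^D\eps^{D+1}.$$
Next we pass from $ab$ to $c$, changing one index $j$ at a time. Summing over $l_j$ first, we see that each change is a sum of at most $4^D$ products
$$(a_{j,m}b_{j,m}-c_{j,m})\prod_{i\neq j}\Delta_{i,l_i},\qquad m=D-\sum_{i\neq j}l_i,$$
where $\Delta_{i,l}$ stands for $\Delta(ab)_{i,l}$ or $\Delta c_{i,l}$. We have $\|\Delta_{i,l}\|_{r_l/2}\leq6\eps^l$ and $\|a_{j,m}b_{j,m}-c_{j,m}\|_{r_m/2}\leq4\eps^{m+1}$. Hence $\|\cS(ab)-\cS(c)\|_p\leq D\,24^D\eps^{D+1}$, and (\ref{mult}) follows.

\emph{Step 2: exact positivity.}
Let $H$ be the hermitian matrix with entries $P_{\xi-\xi'}-P_\xi\overline{P_{\xi'}}$, where $\xi,\xi'\in\Xi^J$, and put $E:=\delta+\delta^{-1}\operatorname{tr}H^2$. By (\ref{mult}),
$$\|E\|_{p/2}\leq\delta(1+|\Xi|^{2D})\leq\eps^{D/2}.$$
The matrix
$$H+EI=\delta^{-1}(H+\tfrac\delta2I)^2+\tfrac34\delta I+\delta^{-1}\big((\operatorname{tr}H^2)I-H^2\big)$$
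is a sum of matrices $ww^*$ with polynomial columns $w$. For the last summand this is Lagrange's identity, applied to each column of $H$. Set $\tilde P_0:=1+E$ and $\tilde P_\xi:=P_\xi$ for $\xi\neq0$. Then $(\tilde P_{\xi-\xi'})$ is such a sum, and so is the tensor product of these matrices over all blocks. Therefore, writing $\xi_J$ for the part of $\xi$ in the block $J$ and
$$\Phi(\xi):=L\Big(\prod_J\tilde P_{\xi_J}\Big),\qquad\xi\in(\Xi-\Xi)^d,$$
we find that the matrix $(\Phi(\xi-\xi'))_{\xi,\xi'\in\Xi^d}$ is positive semidefinite.

Suppose that at most $k$ coordinates of $\xi$ are nonzero. The seminorm $\|\tilde P_{\xi_J}-\prod_{j\in J}a^{\xi_j}_{j,0}\|_{p/2}$ is at most $\eps^{D/2}$ if $\xi_J=0$. For the other blocks, of which there are at most $k$, it is at most $2^k((1-\eps)^{-k}-1)$, because $\Delta a^0_{j,l}=0$ for $l\geq1$. Expanding the product over the blocks and using (\ref{budget}), we get
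\begin{align}\label{phi}
\Big|\Phi(\xi)-L\Big(\prod_ja^{\xi_j}_{j,0}\Big)\Big|\leq C\eps^{1/2}.
\end{align}
In particular, $|\Phi(0)-1|\leq C\eps^{1/2}$. Define $\ell(e^{\ii\xi\cdot x}):=\Phi(\xi)/\Phi(0)$. These numbers have modulus at most $1$, and $\ell(|W|^2)\geq0$ for all trigonometric polynomials $W$ with frequencies in $\Xi^d$.

\emph{Step 3: the density.}
Let $\varpi:=1_{[-\pi R,\pi R]}*\kappa$ and
$$u(x):=(2\pi R)^{-d}\prod_j\varpi(x_j)\sum_{\xi\in(\Xi-\Xi)^d}\frac{\Phi(\xi)}{\Phi(0)}e^{-\ii\xi\cdot x}.$$
If $F$ is polynomially bounded on $\R$ with spectrum in $[1-\tau,\tau-1]$, then $F^\sharp:=\sum_{m\in\Z}(F\varpi)(\cdot+2\pi Rm)$ is a trigonometric polynomial with frequencies in $\Xi-\Xi$. For such functions,
$$\ell_u\Big(\prod_jF_j(x_j)\Big)=\ell\Big(\prod_jF_j^\sharp(x_j)\Big),\qquad 1^\sharp=1.$$
The matrix Fej\'er--Riesz theorem \cite{Ro} states that a positive semidefinite trigonometric matrix polynomial of degree $n$ equals $WW^*$ for an analytic matrix polynomial $W$ of degree at most $n$. Applied to the matrices $M_j^\sharp$, it shows that $u$ is a $(\tau-1)$-density.

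The function $\theta_n:=(x^n)^\sharp$ is $O(R^n)$ and has at most $2R+1$ frequencies. So the moduli of its coefficients sum to at most $C_nR^{n+1}$, which proves the last assertion. Further,
$$|\theta_n(x)-x^n|\leq C(1+x^{2n})/R\quad\text{for }1\leq n\leq k.$$
This is obvious for $|x|>R$. For $|x|\leq R$ it follows from $1^\sharp=1$ and the rapid decay of $\varpi$ away from $[-\pi R,\pi R]$.

Let $|\alpha|\leq k$. For $\alpha_j>0$ let $s_j\in\C[x_j]$ arise from $\theta_{\alpha_j}$ by replacing each $e^{\ii\xi x}$ with $a^\xi_{j,0}$. By (\ref{phi}), $|\ell_u(x^\alpha)-L(\prod s_j)|\leq CR^{2k}\eps^{1/2}$. Let $q_j$ be the power of $2$ with $k<\alpha_jq_j\leq2k$. Then $\sum1/q_j\leq1$, and $q_j\leq r_0$ by (\ref{budget}). From $L(x_j^{4k})\leq1$ we obtain
$$\|x_j^{\alpha_j}\|_{q_j}\leq1,\qquad\|s_j-x_j^{\alpha_j}\|_{q_j}\leq CR^{k+1}\eps+C/R.$$
Lemma \ref{holder} now gives $|\ell_u(x^\alpha)-L(x^\alpha)|\leq C/R\leq C\eta^4$.
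\end{proof}

\section{Completion of third moments}\label{third}

In this section all constants are absolute. In particular, they do not depend on $d$. For a functional $\ell$ with $\ell(1)=1$ and mean $m=\ell(x)$, we denote the central moments $\ell((v\cdot(x-m))^n)$, $n=2,3,4$, by $\Sigma(v)$, $\Theta(v)$, $Q(v)$. We identify $\Sigma$ with a symmetric matrix and $\Theta$ with a symmetric trilinear form. If $\ell$ is nonnegative on squares of quadratic polynomials, then $\Sigma(v)^2\leq Q(v)$ and $\Theta(v)^2\leq\Sigma(v)Q(v)$.

Suppose that $\ell=\E\,\ell_\omega$ is a mixture of such functionals and has mean $0$. Let $X$ be, given $\omega$, Gaussian with mean $m_\omega$ and covariance $\Sigma_\omega$. Direct computation gives
\begin{align}\label{mix}
\E(v\cdot X)^2=\Sigma(v),\quad\E(v\cdot X)^3=\Theta(v)-\E\,\Theta_\omega(v),\quad\E(v\cdot X)^4\leq3Q(v).
\end{align}

A \emph{jump measure} is a positive Borel measure $\rho$ on $\R^d$ such that $\int(|z|^2+|z|^4)\,d\rho<\infty$. We put $\rho^{(n)}(v):=\int(v\cdot z)^nd\rho(z)$. The image of $\rho$ under a symmetric matrix $P$ has moments $\rho^{(n)}(Pv)$, so in particular we can reverse the sign of $\rho^{(3)}$. For $a>0$ let $\cD_a\rho$ be $a^{-3}$ times the image of $\rho$ under $z\mapsto az$. This operation divides $\rho^{(2)}$ by $a$, preserves $\rho^{(3)}$, and multiplies $\rho^{(4)}$ by $a$. All measures below are constructed explicitly and depend measurably on the data, so they may be averaged.

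\begin{lem}\label{pair}
Let $U$ be a random vector with finite fourth moments, $F$ a random positive semidefinite quadratic form with finite second moments, and $b>0$. There is a jump measure $\rho$ such that $\rho^{(3)}(v)=\E[(v\cdot U)F(v)]$ and
$$\rho^{(2)}(v)\leq b^{-1}\E(v\cdot U)^2+\E F(v),\qquad\rho^{(4)}(v)\leq2b^{-1}\E(v\cdot U)^4+2b\,\E F(v)^2.$$
\end{lem}
\begin{proof}
Given $(U,F)$, let $G$ be centred Gaussian with covariance $F$. Take $\rho:=(3b)^{-1}\big(\Law(U+\sqrt b\,G)+\Law(-U)\big)$ and expand the powers.
\end{proof}

The following lemma is the source of the independence of the dimension.

\begin{lem}\label{gauss}
Let $w$ be a real function on $\R^d$ with $\int w=1$ and $\int(1+|x|^4)|w|<\infty$, and let $\Sigma,\Theta,Q$ be its central moments. Suppose that $\sigma>0$ and
\begin{align}\label{gpos}
\int p(x)^2e^{-|x-y|^2/2\sigma^2}w(x)\,dx\geq0\quad\text{for } y\in\R^d,\ p\in\R[x],\ \deg p\leq2.
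\end{align}
Then there is a jump measure $\rho$ with $\rho^{(3)}=\Theta$, $\rho^{(2)}\leq C\Sigma$ and
$$\rho^{(4)}(v)\leq C\big(\sigma^3Q(v)^{1/4}+Q(v)\big)\quad\text{for }|v|\leq1.$$
\end{lem}
\begin{proof}
By translation and scaling we may assume that $w$ has mean $0$ and $\sigma=1$. Let $(y_t)$ be a standard Brownian motion in $\R^d$. For $\deg f\leq4$,
$$N_t(f):=\int f(x)e^{x\cdot y_t-t|x|^2/2}w(x)\,dx,\qquad0\leq t\leq1,$$
is a continuous martingale. By (\ref{gpos}), $N_1$ is nonnegative on squares, hence so is $N_t$. For $t<1$ we have $N_t(1)>0$, since it is a Gaussian average of a nonzero nonnegative continuous function.

From now on $t\in[0,\frac12]$, and we use the probability measure with density $N_{1/2}(1)$. Then $\ell_t:=N_t/N_t(1)$ is a martingale of functionals. Let $m_t,\Sigma_t,\Theta_t$ be its mean and central moments. By Girsanov's theorem $W_t:=y_t-\int_0^tm_r\,dr$ is a Brownian motion. It\^o's formula gives $d\ell_t(f)=\ell_t(f\,(x-m_t))\cdot dW_t$ for $\deg f\leq2$, and therefore
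$$d\Sigma_t=\sum_i\Theta_{t,i}\,dW_{t,i}-\Sigma_t^2\,dt,\qquad\Theta_{t,i}:=\Theta_t(e_i,\cdot,\cdot).$$

Fix $s>0$ and put $B_t:=s(s+\Sigma_t)^{-1}$ and $\Psi_t:=s(I-B_t)$. Then $0\leq\Psi_t\leq sI$ and $\Psi_t\leq\Sigma_t$. Let $|v|\leq1$ and $\psi:=\sup_t\Psi_t(v)$. Since $\Sigma_t(v)\leq\ell_t((v\cdot x)^2)$, the martingale property and Doob's inequality yield
\begin{align}\label{doob}
\E\,\Psi_t(v)\leq\Sigma(v),\qquad\E\,\psi^2\leq\min\{s^2,4Q(v)\}.
\end{align}
Applying It\^o's formula to the resolvent, we get
$$d\Psi_t=\sum_iB_t\Theta_{t,i}B_t\,dW_{t,i}-B_t\Big(\Sigma_t^2+\sum_i\Theta_{t,i}(s+\Sigma_t)^{-1}\Theta_{t,i}\Big)B_t\,dt.$$
The drift is negative semidefinite. Hence
$$F_t(v):=\Psi_0(v)+\int_0^t\Theta_r(B_rv,B_rv,dW_r)=\Psi_t(v)+H_t,$$
where $H$ is nondecreasing and $H_0=0$. In particular, $F_t\geq0$. Up to localizing stopping times, It\^o's formula for $\Psi_t(v)^2$ gives
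$$\E F_t(v)^2=\E\,\Psi_t(v)^2+2\E\int_0^t\Psi_r(v)\,dH_r\leq2\E[\psi F_t(v)].$$
So $F_t(v)$ is a square integrable martingale, and $F:=F_{1/2}$ satisfies $\E F(v)\leq\Sigma(v)$ and $\E F(v)^2\leq4\E\,\psi^2$.

Put $U:=\int_0^{1/2}B_t(I-B_t)\,dW_t$. Since $|B_t(I-B_t)v|^2\leq\Psi_t(v)/s$, we have $\E(v\cdot U)^2\leq\Sigma(v)/s$, and the Burkholder--Davis--Gundy inequality gives $\E(v\cdot U)^4\leq Cs^{-2}\E\,\psi^2$. Lemma \ref{pair} with $b=1/s$, together with (\ref{doob}), provides a jump measure $\rho_s$ such that
\begin{gather*}
\rho_s^{(2)}\leq2\Sigma,\qquad\rho_s^{(4)}(v)\leq C\min\{s,Q(v)/s\},\\
\rho_s^{(3)}(v)=\E\int_0^{1/2}\Theta_t\big(B_tv,B_tv,B_t(I-B_t)v\big)\,dt.
\end{gather*}

Now we let $s$ vary. We have $s\,\partial_sB_t=B_t(I-B_t)$. The matrix $B_t$ tends to $I$ as $s\to\infty$. As $s\to0$ it tends to the projection onto $\ker\Sigma_t$, on which $\Theta_t$ vanishes. Thus
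$$3\int_0^\infty\rho_s^{(3)}(v)\,\frac{ds}s=\int_0^{1/2}\E\,\Theta_t(v)\,dt.$$
Fubini's theorem applies here: with absolute values inside, the integral defining $\rho_s^{(3)}(v)$ is at most $(\E(v\cdot U)^2\,\E F(v)^2)^{1/2}=O(\min\{s^{1/2},s^{-1/2}\})$.

Let $X_t$ be the vector from (\ref{mix}) for the mixture $\ell_0=\E\,\ell_t$, put $a(s):=\max\{s^{1/2},s^{-1/2}\}$, and define
$$\rho:=6\int_0^\infty\cD_{a(s)}\rho_s\,\frac{ds}s+2\int_0^{1/2}\Law(X_t)\,dt.$$
Then $\rho^{(3)}=\Theta$ and $\rho^{(2)}\leq C\Sigma$. The bound for $\rho^{(4)}$ follows from
$\int_0^\infty a(s)\min\{s,Q/s\}\,ds/s\leq C(Q^{1/4}+Q)$.
\end{proof}

A $1$-density need not satisfy (\ref{gpos}), but a small perturbation of it does.

\begin{lem}\label{perturb}
Let $u$ be a $1$-density with central moments $\Sigma,\Theta,Q$, and let $0<\eps\leq1$. There is a jump measure $\rho$ with $\rho^{(3)}=\Theta$, $\rho^{(2)}\leq C(\Sigma+\eps I)$ and
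$$\rho^{(4)}(v)\leq C\big(\eps^{-3/100}(Q(v)+\eps)^{1/4}+Q(v)\big)\quad\text{for }|v|\leq1.$$
\end{lem}
\begin{proof}
Fix an even real Schwartz function $V$ on $\R$ with spectrum in $[-1,1]$ whose Fourier transform equals $1$ near $0$. Let $\omega$ be the probability density proportional to $\kappa*(1+x^2)^{-3}$. It has spectrum in $[-1,1]$ and is bounded above and below by positive multiples of $(1+x^2)^{-3}$. Put $\beta:=(V+\eps\omega)/(1+\eps)$.

Let $\sigma\geq1$, $g(x):=e^{-x^2/2\sigma^2}$, and let $q$ be a real polynomial of degree at most $2$ whose coefficient vector has length $1$. Away from the origin, the Fourier transform of $q^2g$ and its derivatives decay like Gaussians in $\sigma\xi$, up to polynomial factors. Hence
$$|V*(q^2g)-q^2g|\leq C\sigma^{-100}(1+x^2)^{-3}.$$
Integrating only over $[-1,1]$, we also get $\omega*(q^2g)\geq C^{-1}(1+x^2)^{-3}$. Therefore $\beta*(q^2g)\geq0$ for $\sigma:=C'\eps^{-1/100}$, where $C'$ is a large constant. This says that the matrix function $M:=(\beta*(x^{a+b}g))_{0\leq a,b\leq2}$ is positive semidefinite. Its entries have spectrum in $[-1,1]$. Testing $u$ against $\bigotimes_jM(x_j-y_j)$, we see that $w:=u*\beta^{\otimes d}$ satisfies (\ref{gpos}).

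The function $\beta$ is even and has integral $1$, and its moments $\beta_2,\beta_4$ lie in $[0,C\eps]$. So $w$ has central moments $\Sigma_w=\Sigma+\beta_2I$, $\Theta_w=\Theta$ and, for $|v|\leq1$,
$$Q_w(v)\leq Q(v)+6\beta_2\Sigma(v)+3\beta_2^2+\beta_4\leq C(Q(v)+\eps).$$
It remains to apply Lemma \ref{gauss} to $w$.
\end{proof}

\begin{prop}\label{completion}
For each $2$-density $u$ on $\R^d$ there is a random vector $Z$ such that $\E f(Z)=\ell_u(f)$ for $\deg f\leq3$ and
$$\E(Z_j-c)^4\leq C\big(1+\ell_u((x_j-c)^4)\big)\quad\text{for } j=1,\dots,d,\ c\in\R.$$
\end{prop}
\begin{proof}
We may assume that $u$ has mean $0$. Let $\Sigma,\Theta,Q$ be its central moments. Let $Y$ be an observation of $u$, let $m_Y$ be the mean of $\ell_Y$, and denote the expected central moments of $\ell_Y$ by $\bar\Sigma,\bar\Theta,\bar Q$. For even $p$, formula (\ref{obs}) and the Marcinkiewicz--Zygmund inequality give
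$$\E\,\ell_Y\big((v\cdot(x-m_Y))^p\big)\leq2^p\,\E\,\ell_Y\big((v\cdot(x-Y))^p\big)=2^p\int(v\cdot n)^pK(n)\,dn\leq C_p|v|^p.$$
Thus $\bar\Sigma\leq\lambda_0I$ for an absolute constant $\lambda_0$. H\"older's inequality between $p=2$ and $p=22$ yields
\begin{align}\label{interp}
\bar Q(v)\leq C\bar\Sigma(v)^{9/10}\quad\text{for }|v|\leq2.
\end{align}
We shall construct a jump measure $\rho$ with
\begin{align}\label{goal}
\rho^{(3)}=\bar\Theta,\qquad\rho^{(2)}\leq\tfrac12\bar\Sigma,\qquad\rho^{(4)}(v)\leq C|v|^4.
\end{align}

Let $P_l$, $l\geq0$, be the spectral projection of $\bar\Sigma$ for $[0,2^{-l}\lambda_0]$. For large $l$ its range is $\ker\bar\Sigma$, on which $\bar\Theta$ vanishes. So $\bar\Theta(v)$ is the finite sum of the differences $\bar\Theta(P_lv)-\bar\Theta(P_{l+1}v)$. Fix $l$, let $|v|\leq1$, and put
$$\lambda:=2^{-l},\quad a:=(P_l-P_{l+1})v,\quad a':=(P_{l+1}-P_{2l+1})v,\quad r:=P_{2l+1}v.$$
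With $w_\pm:=\lambda^{1/8}(a+2a'+r)\pm\lambda^{-1/8}r$ we have the identity
\begin{align}\label{split}
\bar\Theta(P_lv)-\bar\Theta(P_{l+1}v)=\bar\Theta(a+a')-\bar\Theta(a')+\tfrac34\bar\Theta(a,w_+,w_+)-\tfrac34\bar\Theta(a,w_-,w_-).
\end{align}
We claim that each of the four terms on the right, as a function of $v$, is the third moment of a jump measure $\rho'$ with
\begin{align}\label{piece}
\rho'^{(2)}\leq C\bar\Sigma,\qquad\rho'^{(4)}(v)\leq C\lambda^{1/10}.
\end{align}

For the first two terms, apply Lemma \ref{perturb} to $u_Y$ with $\eps=\lambda^2$, average over $Y$, and take the image under $P_l-P_{2l+1}$ or $P_{l+1}-P_{2l+1}$. For $v'\in\{a+a',a'\}$ we have $\bar\Sigma(v')+\lambda^2|v'|^2\leq C\bar\Sigma(v)$, and $\bar Q(v')\leq C\lambda^{9/10}$ by (\ref{interp}). Jensen's inequality bounds the fourth moment by $C\lambda^{9/40-3/50}$. This proves (\ref{piece}) for these terms.

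For the last two terms, let $Y'$ be an observation of $u_Y$ and let $\ell_{Y,Y'}$ be the resulting functional. Put
$$U:=(P_l-P_{l+1})(Y'-m_Y),\qquad F(v):=\ell_{Y,Y'}\big((w_\pm\cdot(x-m_Y))^2\big).$$
By (\ref{obs}), applied to $u_Y$, we have $\E[(v\cdot U)F(v)]=\bar\Theta(a,w_\pm,w_\pm)$ and
$$\E(v\cdot U)^2\leq C|a|^2\leq C\lambda^{-1}\bar\Sigma(v),\quad\E(v\cdot U)^4\leq C,\quad\E F(v)\leq C\lambda^{-1/4}\bar\Sigma(v).$$
The triangle inequality of Lemma \ref{holder} and (\ref{interp}) give
$$\E F(v)^2\leq\bar Q(w_\pm)\leq8\lambda^{1/2}\bar Q(a+2a'+r)+8\lambda^{-1/2}\bar Q(r)\leq C\lambda^{13/10}.$$
Lemma \ref{pair} with $b=\lambda^{-3/4}$ yields second moment at most $C\lambda^{-1/4}\bar\Sigma$ and fourth moment at most $C\lambda^{11/20}$. Applying $\cD_{\lambda^{-1/4}}$, we obtain (\ref{piece}).

Now apply $\cD_{C'\lambda^{-1/20}}$ to the four measures belonging to (\ref{split}) and sum over $l$. If the constant $C'$ is large enough, the result satisfies (\ref{goal}).

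Finally, let $X$ be the vector from (\ref{mix}) for $\ell_u=\E\,\ell_Y$, and put $\tilde\rho:=\rho+\cD_2\Law(X)$. Since $\bar\Sigma\leq\Sigma$, we have $\tilde\rho^{(2)}\leq\Sigma$ and $\tilde\rho^{(3)}=\Theta$. Let $Z$ be the centred infinitely divisible vector with L\'evy measure $\tilde\rho$ and Gaussian part of covariance $\Sigma-\tilde\rho^{(2)}$. Its cumulants of orders $2,3,4$ are $\Sigma$, $\Theta$, $\tilde\rho^{(4)}$. So $Z$ has the required moments up to degree three, and
$$\E Z_j^4=\tilde\rho^{(4)}(e_j)+3\Sigma(e_j)^2\leq C+9Q(e_j).$$
This implies the assertion, because $c^4$ and $Q(e_j)/16$ are both at most $\ell_u((x_j-c)^4)$.
\end{proof}

\section{Integral representation of positive functionals}\label{repr}

We can now prove our main result. The normalization in it can always be achieved by rescaling the basis $S$.

\begin{thm}\label{main}
For each integer $k\geq2$ there is a constant $C_k$, depending only on $k$, with the following property. Let $A$, $T$, $S$ be as in Section \ref{prelim}, and let $L$ be a state on $A$ such that $L(t^{4k})\leq1$ for $t\in S$. Then there is a probability measure $\mu$ on $T^*$ with finite moments of all orders such that
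\begin{align}\label{mainest}
\Big|L(t_1\cdots t_n)-\int_{T^*}\chi(t_1)\cdots\chi(t_n)\,d\mu(\chi)\Big|\leq C_k\Big(\sum_{t\in S}\frac1{\gamma(t)}\Big)^4
\end{align}
for all $n\leq k$ and all (not necessarily distinct) $t_1,\dots,t_n\in S$.

If Carleman's condition holds for all $t\in S$, then $\mu$ can be chosen so that the left-hand side vanishes for all $n\in\N$.
\end{thm}
\begin{proof}
First let $L$ be a state on $\R[x_1,\dots,x_d]$ with $L(x_j^{4k})\leq1$, and let $\eta>0$ be any number with $\eta\geq\eta(L)$. We construct a random vector $X$ such that $|\E X^\alpha-L(x^\alpha)|\leq C_k\eta^4$ for $|\alpha|\leq k$, and such that each $\E X_j^{2m}$ is bounded in terms of $m,k,\eta$ only.

By Lemma \ref{holder}, $|L(x^\alpha)|\leq1$ for $|\alpha|\leq k$. So $X=0$ will do if $\eta>\eta_0$. Otherwise take $\tau$ and $u$ from Proposition \ref{transfer}. The moments of $u$ of degree at most $k$ are bounded in terms of $k$. Put $h:=3/(\tau-1)\leq C\eta$, so that $h^du(h\,\cdot)$ is a $3$-density. We take an observation of it, apply Proposition \ref{completion} to the resulting $2$-density, and scale back. This gives random vectors $Y,Z$ and functionals $\ell_Y$ such that (\ref{obs}) holds with $F(x,x+hn)$ on the right, and such that $\zeta:=Z-Y$ satisfies
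$$\E[\zeta^\beta\mid Y]=\ell_Y((x-Y)^\beta)\ \text{ for }|\beta|\leq3,\qquad\E[\zeta_i^4\mid Y]\leq C\big(h^4+\ell_Y((x_i-Y_i)^4)\big).$$

Put $\tilde\zeta_i:=\zeta_i1_{\{|\zeta_i|\leq1\}}$ and $X:=Y+\tilde\zeta$. The bound for $\E X_j^{2m}$ follows from $|X_j|\leq|Y_j|+1$, formula (\ref{obs}), and the last assertion of Proposition \ref{transfer}. For $|\alpha|\leq k$ we expand around $Y$:
\begin{align}\label{taylor}
\E X^\alpha-\ell_u(x^\alpha)=\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\,\E\Big[Y^{\alpha-\beta}\big(\tilde\zeta^\beta-\ell_Y((x-Y)^\beta)\big)\Big].
\end{align}
If $|\beta|\leq3$, we may replace $\ell_Y((x-Y)^\beta)$ by $\zeta^\beta$, and $|\tilde\zeta^\beta-\zeta^\beta|\leq\sum_{\alpha_i>0}\zeta_i^4$. If $|\beta|\geq4$, then $|\tilde\zeta^\beta|\leq\sum_{\alpha_i>0}\zeta_i^4$, while $|\E[Y^{\alpha-\beta}\ell_Y((x-Y)^\beta)]|\leq Ch^4$ by (\ref{obs}).

Let $k'$ be the even one of $k-1$ and $k$. Then $|Y^{\alpha-\beta}|\leq\sum_{\alpha_j>0}(1+Y_j^{k'})$, and (\ref{obs}) gives
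$$\E[(1+Y_j^{k'})\zeta_i^4]\leq Ch^4\iint\big(1+(x_j+hn_j)^{k'}\big)(1+n_i^4)\,u(x)K(n)\,dx\,dn\leq Ch^4.$$
The number of terms in all these sums is bounded in terms of $k$. Hence (\ref{taylor}) is at most $Ch^4$ in modulus, and Proposition \ref{transfer} shows that $X$ is as required.

Now let $A$ be arbitrary. If $\eta(L)=\infty$, there is nothing to prove. Suppose that $0<\eta(L)<\infty$. For each finite set $F\subseteq S$, apply the above with $\eta=\eta(L)$ to the state $p\mapsto L(p((t)_{t\in F}))$. Setting the other coordinates equal to zero, we obtain measures $\mu_F$ on $\R^S$, and each coordinate moment is bounded uniformly in $F$. Choose an ultrafilter which refines the order filter on the finite subsets of $S$. Along it, every finite-dimensional marginal of $\mu_F$ converges weakly, by tightness, and its moments converge, by uniform integrability. The limits are consistent. By Kolmogorov's theorem they are the marginals of a measure $\mu$ on $\R^S\cong T^*$, and $\mu$ satisfies (\ref{mainest}).

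Finally, suppose that $\eta(L)=0$. This condition is not affected by rescaling $S$, and we may take $\eta$ arbitrarily small. So for each finite $F$ and each $m\geq2$ there is a measure which reproduces $L$ up to $1/m$ on the monomials in $F$ of degree at most $m$. The same limit argument, over the pairs $(F,m)$, gives the last assertion.
\end{proof}

\begin{rem}
Let $\cT$ be $T$ with any locally convex Hausdorff topology. The marginals of $\mu$ define a cylinder measure on $\cT'$ with the same moments. For $\eta(L)=0$ we thus recover case (ii) of the main theorem of \cite{Sch}. Its continuity assertion then follows from Chebyshev's inequality, as in \cite{Sch}. For $\eta(L)>0$ we do not claim that the cylinder measure is continuous or that it is carried by characters.
\end{rem}

\begin{rem}
Let $f=\sum_\alpha f_\alpha x^\alpha$ be nonnegative on $\R^d$ and of degree at most $k$, and let $t_1,\dots,t_d\in S$. Theorem \ref{main}, applied to the subalgebra generated by these elements, gives
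$$L(f(t_1,\dots,t_d))\geq-C_k\Big(\sum_{j=1}^d\frac1{\gamma(t_j)}\Big)^4\sum_\alpha|f_\alpha|.$$
Partial sums of (\ref{defeta}) are lower bounds for $\gamma(t_j)$. So this estimate, unlike Carleman's condition, can be used when only finitely many moments are known.
\end{rem}

\section{Optimality of the estimate}\label{opt}

For a state $L$ on $\R[x_1,\dots,x_d]$ put
$$\operatorname{def}(L):=\inf_\mu\max_{|\alpha|\leq4}\Big|L(x^\alpha)-\int x^\alpha d\mu\Big|,$$
where $\mu$ runs over the probability measures with finite fourth moments. We need the following known result on random systems of parity equations.

\begin{thm}\label{xor}
There is $c_0\in(0,1)$ such that for all sufficiently large $d$ there exist an integer $D\geq c_0d$, an average $P$ of monomials $\pm x_ax_bx_c$ with distinct $a,b,c$, and a linear functional $L_0$ on the polynomial functions of degree at most $2D$ on $\{-1,1\}^d$, such that
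$$P\leq\tfrac12\ \text{ on }\{-1,1\}^d,\qquad L_0(1)=L_0(P)=1,\qquad L_0(p^2)\geq0\ \text{ for }\deg p\leq D.$$
\end{thm}
\begin{proof}
See \cite{Gr} and \cite{Sc}.
\end{proof}

\begin{thm}\label{sharp}
There are absolute constants $c>0$ and $d_0\in\N$ with the following properties.
\begin{itemize}
\item[(i)] For all integers $N\geq d\geq d_0$ there is a state $L$ on $\R[x_1,\dots,x_d]$ with $L(x_j^{2n})\leq1$ for $n\leq N$ and all $j$, so that $\eta(L)\leq d/N$, and with $\operatorname{def}(L)\geq c\,(d/N)^4$.
\item[(ii)] For every sequence $1=m_1\leq m_2\leq\dots$ of real numbers with $\gamma:=\sum_n1/m_n<\infty$ there is a state $L$ on $\R[x_1,\dots,x_{d_0}]$ with $L(x_j^{2n})\leq m_n^{2n}$ for all $j,n$ and $\operatorname{def}(L)\geq c\,\gamma^{-4}$.
\end{itemize}
\end{thm}
\begin{proof}
Take $D,P,L_0$ from Theorem \ref{xor}. There is an absolute constant $C_0$ such that on $\R^3$
$$|x_1x_2x_3-\operatorname{sgn}(x_1)\operatorname{sgn}(x_2)\operatorname{sgn}(x_3)|\leq\tfrac14+C_0\sum_{i=1}^3(x_i^2-1)^2,$$
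where $\operatorname{sgn}0:=1$. Let $\Pi$ be the average of $\sum_{i\in\{a,b,c\}}(x_i^2-1)^2$ over the monomials of $P$. Then $f:=\frac34-P+C_0\Pi$ is nonnegative on $\R^d$. For $0<s\leq1$, the moduli of the coefficients of $f_s(x):=s^4f(x/s)$ have a sum bounded by an absolute constant $C$. Hence
\begin{align}\label{test}
\operatorname{def}(L)\geq-L(f_s)/C\quad\text{for every state } L.
\end{align}

Let $u_0$ be the signed measure on $\{-1,1\}^d$ with weights $2^{-d}\sum_{|I|\leq2D}L_0(x^I)x^I$, where $x^I:=\prod_{i\in I}x_i$. It represents $L_0$, so $\int f\,du_0=-\frac14$. Since $|L_0(x^I)|\leq1$ by the Cauchy--Schwarz inequality, its total variation is at most $2^d$.

Put $\phi(x):=(\sin x/x)^3$. For $r\geq2$ let $\nu$ be the probability measure with density proportional to $\prod_j\phi(x_j/r)^2$. Let $G$ be a bounded real function with spectrum in $\{\sum_j|\xi_j|\leq d/r\}$. Then $G(rx)\prod_j\phi(x_j)$ has spectrum in the set $\{\sum_j|\xi_j|\leq4d\}$, whose volume is at most $(8e)^d$. As $\phi$ has no zeros in the closed unit disc, Fourier inversion and the Cauchy--Schwarz inequality show that
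$$M^2:=\sup\{|G(z)|^2:z\in\C^d,\ |z_j|\leq r\}\leq C_1^d\int G^2d\nu,$$
where $C_1\geq1$ is independent of $r$ and $d$. Let $G_D$ be the Taylor polynomial of $G$ of degree $D$ at $0$. Cauchy's estimate on complex lines through $0$ gives $|G-G_D|\leq r^{-D}M$ on $\{-1,1\}^d$. Fix $r:=(24C_1)^{1/c_0}$. Since $\int G_D^2\,du_0\geq0$,
$$\int G^2du_0\geq-3\cdot2^dr^{-D}M^2\geq-2^{-d-1}\int G^2d\nu.$$
Therefore the signed measure $u:=(u_0+2^{-d}\nu)/(1+2^{-d})$ satisfies
\begin{align}\label{strict}
\int G^2du>0\quad\text{for all nonzero $G$ as above}.
\end{align}
Its one-dimensional marginals are probability measures. The fourth coordinate moments of $\nu$ are finite and independent of $d$.

(i) Put $h:=d/(rN)\leq\frac12$ and $s:=\sin h\geq h/2$, and define
$$L(p):=\int p(\sin hx_1,\dots,\sin hx_d)\,du\quad\text{for }\deg p\leq2N.$$
Then $L(1)=1$ and $L(x_j^{2n})\leq1$ for $n\leq N$. By (\ref{strict}), $L(p^2)>0$ for nonzero $p$ of degree at most $N$. This strict positivity extends to degree $N+1$ if we assign $0$ to the monomials of degree $2N+1$ and a sufficiently large multiple of their Gaussian moments to those of degree $2N+2$. By induction, $L$ extends to a state. Since $|\sin hx_j|\leq2s|x_j|$, we have
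$$L(f_s)\leq s^4\,\frac{-\frac14+C2^{-d}}{1+2^{-d}}\leq-\frac{s^4}8$$
for $d\geq d_0$. Now (\ref{test}) gives the assertion.

(ii) Let $d=d_0$, chosen so large that also $\int f\,du\leq-\frac18$. For $0<\delta\leq1/r$ put $a_n:=\delta/(\gamma m_n)$ and
$$H(x):=\prod_{j=1}^d\prod_{n=1}^\infty\frac{\sin a_nx_j}{a_nx_j}.$$
This function has spectrum in $[-\delta,\delta]^d$ and satisfies
$$|H|\leq1,\qquad|1-H(x)|\leq\delta^2|x|^2,\qquad|x_j^nH(x)|\leq a_n^{-n}.$$
By dominated convergence we can fix $\delta$, independently of $(m_n)$, so that $\frac12\leq\int H^2du\leq2$ and $\int fH^2du\leq-\frac1{16}$. Let $\|u\|$ be the total variation of $u$, put $s:=\delta/(2\|u\|\gamma)$, and define
$$L(p):=\int p(sx)H^2du\Big/\int H^2du.$$
By (\ref{strict}), $L$ is a state. It satisfies $L(x_j^{2n})\leq2\|u\|(s/a_n)^{2n}\leq m_n^{2n}$ and $L(f_s)\leq-s^4/32$. Again (\ref{test}) applies.
\end{proof}

Let $k\geq4$. Part (i) with fixed $d$ and $N\to\infty$ shows that the exponent $4$ in (\ref{mainest}) cannot be increased. For $N=d\to\infty$ the defect stays above $c$, while $\sum_j\gamma(x_j)^{-q}\to0$ for every $q>1$. So $\eta(L)$ cannot be replaced by any of these sums, whatever positive power of it is used. Part (ii) shows that the order of (\ref{mainest}) is attained in every growth class with a convergent Carleman series.

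\end{document}
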